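\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1}. {\sl #2}\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\mult}{\mathfrak{mult}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sM}{\mathsf M}

\begin{document}

\title{The irreducible constituents of a representation defined by Lusztig}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

Let $G$ be one of the complex groups $Sp(2N)$, $SO(N)$, $Spin(N)$. Consider the pairs $\iota=(C,{\cal E})$, where $C$ is a unipotent class of $G$ and ${\cal E}$ is an irreducible equivariant local system on $C$. The generalized Springer correspondence divides these pairs into blocks. It gives a bijection $\iota\mapsto\rho(\iota)$ between each block and the irreducible representations of a Weyl group. For the principal block of an even orthogonal group, this Weyl group has type $D$; we postpone that case to 5.4. In all other cases it is the group $W_r$ of type $B_r$, for some $r$, so that $\iota$ corresponds to a pair of partitions $(\alpha,\beta)$ of total size $r$.

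For $\iota'=(C',{\cal E}')$, let $\mult(\iota;\iota')$ be the multiplicity of ${\cal E}$ in the restriction to $C$ of $\oplus_j{\cal H}^{2j}IC(\bar C',{\cal E}')$. It is zero unless $\iota$ and $\iota'$ are in the same block. Put
$$\underline\rho(\iota)=\oplus_{\iota'}\ \mult(\iota;\iota')\,\rho(\iota').$$
These representations govern the Green functions of the finite classical groups, and the restrictions to parahoric subgroups of the tempered unipotent representations of $p$-adic groups.

Which irreducible representations occur in $\underline\rho(\iota)$? For the general linear group the multiplicities are Kostka numbers, and the answer is given by the dominance order. For our groups, each multiplicity can be computed by the Lusztig--Shoji algorithm, and formulas are known in a number of cases, see \cite{Sh}, \cite{Ki}, \cite{W1}, \cite{La}. They involve cancellations, and do not describe the set of constituents. Of this set, one knows its extreme elements. The minimal one is $\rho(\iota)$. Waldspurger \cite{W1} proved that there is a maximal one when $G$ is symplectic and the Jordan blocks of $C$ have even sizes, and used it to compute wave front sets \cite{W2}. La \cite{La} proved the orthogonal analogue.

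We determine the whole set, with no hypothesis on $\iota$. Let $I$ be a set indexing the first $n$ parts of $\alpha$ and the first $m$ parts of $\beta$, including all the non-zero ones. We view $(\alpha,\beta)$ as a function $\gamma$ on $I$. The symbol of $\iota$ defines a total preorder on $I$, see 4.1 and 5.1. In 1.3 we attach to this preorder a finite list of pairs $(P,P')$ of subsets of $I$, called admissible.

\stm{Theorem}{Let $\iota'$ be in the block of $\iota$, and let $\gamma'=(\alpha',\beta')$ be its pair of partitions. Then $\mult(\iota;\iota')\neq0$ if and only if $\alpha'$ has at most $n$ non-zero parts, $\beta'$ has at most $m$, and
$$\sum_{i\in P'}\gamma'_i\leq\sum_{i\in P}\gamma_i\qquad\text{for every admissible pair }(P,P').$$
In particular, the constituents of $\underline\rho(\iota)$ are exactly the integral points of a convex polytope.}

We give two other forms of the criterion. One is the non-vanishing of a single explicit determinant of size $r$. The other is a purely numerical recursion. No answer as short as the dominance order should be expected. Every Littlewood--Richardson coefficient is one of the numbers $\mult(\iota;\iota')$, see 6.2, so that the question contains Horn's problem.

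The same argument applies to a real group. The $K$-types of a discrete series representation are given by Blattner's formula \cite{HS}, whose signs hide which ones occur; see \cite{BV} for computations and \cite{Pa} for a geometric expression.

\stm{Theorem}{Let $\pi$ be a discrete series representation of $U(n,m)$, with lowest $K$-type $\gamma$. Order the $n+m$ coordinates so that the Harish-Chandra parameter of $\pi$ is decreasing. A dominant weight $\gamma'$ of $U(n)\times U(m)$ occurs in $\pi$ if and only if it has the same sum as $\gamma$ and satisfies the inequalities above.}

These are saturation theorems, of the kind proved by Knutson and Tao \cite{KT} for tensor products. Our method descends from Schofield's study of general representations of quivers \cite{Sc}, and from the proofs of saturation by Derksen--Weyman \cite{DW} and Belkale \cite{Be}; see also \cite{BVW}. The form of the inequalities goes back to Ressayre \cite{Res}, and the recursion to Reineke \cite{Rei}. The results on quivers do not apply as they stand, because our objects carry an endomorphism which must preserve a flag: they are representations of a quiver with relations. The point is to choose determinants for which Schofield's induction only uses subobjects with their induced filtrations. We do not claim that our list of inequalities is minimal.

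Section 1 defines a space of polynomial functions $M(\gamma,\gamma')$ and states when it is non-zero. This is proved in Section 2, which is the heart of the paper. Sections 3 and 4 serve to relate $M(\gamma,\gamma')$ to $\mult(\iota;\iota')$. The first contains a vanishing lemma. The second establishes, in the generality that we need, a formula due to Shoji, Waldspurger and La under a parity hypothesis. The theorems are deduced in Section 5. The recursion and two examples are given in Section 6.

\section{Definitions}

\subsection{Indices and weights}

Let $n,m\in\N$. Put $I_0=\{1,\dots,n\}\times\{0\}$, $I_1=\{1,\dots,m\}\times\{1\}$ and $I=I_0\cup I_1$. For $i=(j,c)$, we call $c(i)=c$ the colour of $i$, and we put $i^+=(j+1,c)$. If $i^+\notin I$, a number or a subspace indexed by $i^+$ is zero by convention.

We fix a total preorder $\leq_I$ on $I$ such that $(j,c)\leq_I(j',c)$ if and only if $j\leq j'$. An equivalence class consists of one element, or of two elements of opposite colours. In the second case the two elements are called twins.

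A weight is an element $\gamma\in\Z^I$, or equivalently a pair $(\alpha,\beta)\in\Z^n\times\Z^m$. It is dominant if $\alpha$ and $\beta$ are weakly decreasing. For $P\subset I$, put $\gamma(P)=\sum_{i\in P}\gamma_i$.

Let $\C^P$ be the space with basis $(v_i)_{i\in P}$, graded by the colour. A linear map is even if it preserves the colours, and odd if it exchanges them. Let $K_P$ be the group of even automorphisms of $\C^P$. We consider

-- the space $\mathfrak u_P$ of odd endomorphisms sending each $v_i$ into the span of the $v_k$ with $k\geq_Ii$;

-- the Borel subgroup ${\bf B}_P\subset K_P$ defined by the same condition;

-- the opposite Borel subgroup ${\bf B}'_P$.

\noindent We omit the index $P$ when $P=I$, and we write $V=\C^I$. A weight defines characters of ${\bf B}$ and ${\bf B}'$. For two weights $\gamma,\gamma'$, let $M(\gamma,\gamma')$ be the space of regular functions $\varphi$ on $\mathfrak u\times K$ such that
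$$\varphi(bxb^{-1},bgb')=\gamma(b)\gamma'(b')\varphi(x,g)\qquad(b\in{\bf B},\ b'\in{\bf B}').$$
It is graded by the degree in $x$. The action of the scalars shows that it is zero unless $\gamma(I)=\gamma'(I)$.

\subsection{Objects and types}

An object is a finite-dimensional space $W=W^0\oplus W^1$ with the following data.

-- For each $c$, a decreasing filtration $(F_i)_{i\in I_c}$ and an increasing filtration $(E_i)_{i\in I_c}$ of $W^c$. They run between $W^c$ and $0$, and their successive quotients have dimension at most $1$.

-- An odd endomorphism $x$ which is filtered. We call an odd map filtered if it sends each $F_i$ into the sum of the $F_k$ with $k\geq_Ii$ and $c(k)\neq c(i)$.

A type is a pair $\tau=(P,P')$ of subsets of $I$ which have the same number of elements of each colour. We put $|\tau|=|P|$ and $\tau_I=(I,I)$. The type of an object is the pair formed by the set of jumps of $F$ and the set of jumps of $E$.

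A subobject of $W$ is a graded subspace $S$ stable under $x$. We always give $S$ and $W/S$ the induced filtrations. The type of $W$ is then the disjoint union of their types.

Let $\Rep(\tau)$ be the set of pairs $(x,g)$, where $x\in\mathfrak u_P$ and $g:\C^{P'}\to\C^P$ is an even isomorphism. It is a smooth irreducible variety, and $\Rep(\tau_I)=\mathfrak u\times K$. A point $(x,g)$ makes $\C^P$ into an object of type $\tau$: the space $F_i$ is spanned by the $v_k$, for $k\geq_Ii$ of colour $c(i)$, and $E_i$ is spanned by the $gv_k$, for $k\leq_Ii$ of colour $c(i)$. Every object of type $\tau$ is isomorphic to one of these. Replacing $(x,g)$ by $(bxb^{-1},bgb')$, with $b\in{\bf B}_P$ and $b'\in{\bf B}'_{P'}$, does not change the isomorphism class.

\subsection{Admissible types}

Let $S$ and $Q$ be objects of disjoint types $\tau_1=(P_1,P_1')$ and $\tau_2=(P_2,P_2')$. Let $\mathrm{Hom}^0$ be the space of even maps $S\to Q$. Let $\mathrm{Hom}^0_F$ and $\mathrm{Hom}^0_E$ be the subspaces of maps preserving $F$ and $E$ respectively. Let $\mathrm{Hom}^1_F$ be the space of odd filtered maps $S\to Q$. Define
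$$d_{S,Q}:\mathrm{Hom}^0_F\to\mathrm{Hom}^1_F\oplus(\mathrm{Hom}^0/\mathrm{Hom}^0_E),\qquad f\mapsto(fx-xf,\ f).$$
The dimension of the source minus that of the target is
\begin{align*}
\langle\tau_1,\tau_2\rangle=\ &\#\{(i,k)\in P_1\times P_2;\ i\leq_Ik,\ c(i)=c(k)\}\\
-\ &\#\{(i,k)\in P_1\times P_2;\ i\leq_Ik,\ c(i)\neq c(k)\}\\
-\ &\#\{(i,k)\in P'_1\times P'_2;\ i\leq_Ik,\ c(i)=c(k)\}.
\end{align*}

\stm{Definition}{A type $\tau_1$ is admissible if, $\tau_2$ being its complement in $\tau_I$, the map $d_{S,Q}$ is bijective for some pair $(S,Q)\in\Rep(\tau_1)\times\Rep(\tau_2)$.}

Thus $\langle\tau_1,\tau_2\rangle=0$, and an explicit determinant is not identically zero. This depends only on the preorder $\leq_I$.

\subsection{The map $\Phi$}

Let $\gamma,\gamma'$ be dominant weights with entries $\geq0$. For an object $W$, put
$${\cal S}(W)=\bigoplus_{i\in I}E_i^{\oplus(\gamma'_i-\gamma'_{i^+})},\qquad{\cal T}(W)=\bigoplus_{i\in I}(W^{c(i)}/F_{i^+})^{\oplus(\gamma_i-\gamma_{i^+})}.$$
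Both constructions transform $0\to S\to W\to W/S\to0$ into an exact sequence. If $W$ has type $\tau=(P,P')$, these spaces have dimensions $\gamma'(P')$ and $\gamma(P)$. We put
$$\theta(W)=\theta(\tau)=\gamma'(P')-\gamma(P).$$

Let ${\cal P}$ be the following vector space of matrices $p=(p_{ba})$. The columns $a$ are indexed by the summands of ${\cal S}$, and the rows $b$ by the summands of ${\cal T}$. The entry $p_{ba}$ is a polynomial in one variable, of degree at most $|I|$. It is even if $a$ and $b$ have the same colour, and odd otherwise. Define
$$\Phi_p(W):{\cal S}(W)\to{\cal T}(W),\qquad(f_a)_a\mapsto\Big(\sum_ap_{ba}(x)f_a\Big)_b.$$
This map is linear in $p$, and compatible with subobjects and quotients.

\subsection{Statement of the main proposition}

\stm{Proposition}{Let $\gamma,\gamma'$ be dominant weights with entries $\geq0$, such that $\gamma(I)=\gamma'(I)$. The following conditions are equivalent:

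(a) $M(\gamma,\gamma')\neq0$;

(b) some object of type $\tau_I$ has no subobject $S$ with $\theta(S)>0$;

(c) $\gamma'(P')\leq\gamma(P)$ for every admissible type $(P,P')$;

(d) $\Phi_p(W)$ is bijective for some $p\in{\cal P}$ and some $W\in\Rep(\tau_I)$.}

{\bf Remark.} Conditions (a) and (c) are unchanged if we add the same constant to $\gamma$ and $\gamma'$ on $I_0$, or on $I_1$. So they are equivalent for all dominant weights with the same sum. In particular, if $M(h\gamma,h\gamma')\neq0$ for some integer $h\geq1$, then $M(\gamma,\gamma')\neq0$.

\section{Proof of the main proposition}

\subsection{Subobjects of a general object}

Let $\tau=(P,P')$ be the disjoint union of $\tau_1=(P_1,P_1')$ and $\tau_2$. Put
$${\cal N}(\tau_1,\tau_2)=\{(x,g)\in\Rep(\tau);\ x\C^{P_1}\subset\C^{P_1},\ g\C^{P_1'}=\C^{P_1}\}.$$
Writing $x$ and $g$ in block triangular form, we see that

(1) ${\cal N}(\tau_1,\tau_2)$ is the product of $\Rep(\tau_1)$, $\Rep(\tau_2)$ and a vector space. The first two coordinates give the subobject $S=\C^{P_1}$ and the quotient $Q$.

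A graded subspace on which $F$ jumps at $P_1$ is conjugate to $\C^{P_1}$ under ${\bf B}_P$, and similarly for $E$. Hence

(2) if a point of $\Rep(\tau)$ has a subobject of type $\tau_1$, the action of ${\bf B}_P\times{\bf B}'_{P'}$ moves this point into ${\cal N}(\tau_1,\tau_2)$, and this subobject to $\C^{P_1}$.

We say that $\tau_1$ occurs in $\tau$ if the points having a subobject of type $\tau_1$ are dense in $\Rep(\tau)$. We call a point general if the types of all its subobjects occur in $\tau$. There are finitely many types, so the general points contain a dense open subset.

\stm{Lemma}{The type $\tau_1$ occurs in $\tau$ if and only if $d_{S,Q}$ is surjective for some $(S,Q)\in\Rep(\tau_1)\times\Rep(\tau_2)$.}

Proof. By (2), $\tau_1$ occurs if and only if the action map
$${\bf B}_P\times{\bf B}'_{P'}\times{\cal N}(\tau_1,\tau_2)\to\Rep(\tau)$$
is dominant. We are in characteristic zero and the map is equivariant. So this means that its differential is surjective at some point $(1,1,x,g)$.

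Write the tangent vectors at $g$ in the form $yg$, with $y$ an even endomorphism of $\C^P$. Taking the blocks from $S$ to $Q$ identifies the normal space to ${\cal N}(\tau_1,\tau_2)$ with $\mathrm{Hom}^1_F\oplus\mathrm{Hom}^0$. An element of the Lie algebra of ${\bf B}_P$, whose block from $S$ to $Q$ is $f\in\mathrm{Hom}^0_F$, has image $(fx-xf,f)$ in this space. The Lie algebra of ${\bf B}'_{P'}$ has image $0\oplus\mathrm{Hom}^0_E$. So the cokernel of the differential is that of $d_{S,Q}$. $\square$

\subsection{Two properties of $\theta$}

For a subobject $S$ of $W$, we have
$$\theta(S)=\sum_i(\gamma'_i-\gamma'_{i^+})\dim(S\cap E_i)-\sum_i(\gamma_i-\gamma_{i^+})\big(\dim S^{c(i)}-\dim(S\cap F_{i^+})\big).$$
The differences of weights in this formula are $\geq0$. So $\theta(S)$ is upper semicontinuous in $(W,S)$. Since Grassmannians are projective, we obtain:

(1) for given $s$ and $h$, the points of $\Rep(\tau)$ which have a subobject $S$ with $\dim S=s$ and $\theta(S)\geq h$ form a closed set.

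Let $f\neq0$ be in the kernel of $d_{S,Q}$. It commutes with $x$ and preserves both filtrations. Its image is a quotient $T_1$ of $S$, and also a subobject $T_2$ of $Q$. Each term of the filtrations of $T_1$ is contained in the corresponding term for $T_2$. The formula above gives:

(2) if $d_{S,Q}$ is not injective, there are a non-zero quotient $T_1$ of $S$ and a subobject $T_2$ of $Q$, of the same dimension, with $\theta(T_1)\leq\theta(T_2)$.

\subsection{The corank of $\Phi$}

For a type $\tau$, let $e(\tau)$ be the smallest dimension of the cokernel of $\Phi_p(W)$, for $p\in{\cal P}$ and $W\in\Rep(\tau)$.

\stm{Lemma}{Every object of type $\tau$ has a subobject $S$ with $\theta(S)\geq\theta(\tau)+e(\tau)$.}

Proof. Call $(p,W)$ regular if the cokernel of $\Phi_p(W)$ has dimension $e(\tau)$, where $\tau$ is the type of $W$. This is a non-empty open condition on ${\cal P}\times\Rep(\tau)$. Fix $p$ such that, for every type $\tau$, the pair $(p,W)$ is regular for some $W\in\Rep(\tau)$, and hence for a dense open set of $W$.

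For $f\in{\cal S}(W)$, let $S(f)$ be the subobject generated by the components $f_a$. We first show:

(1) if $(p,W)$ is regular and $\Phi_p(W)f=0$, then $\Phi_p(W)$ and $\Phi_p(W/S(f))$ have isomorphic cokernels.

Let $p'\in{\cal P}$. Then $\Phi_{p'}(W)f$ lies in the image of $\Phi_p(W)$, for otherwise $\Phi_{p+zp'}(W)$ would have larger rank than $\Phi_p(W)$ for small $z\neq0$. Let $b$ be a row of colour $c$. As the entries $p'_{ba}$ vary, the vector $\sum_ap'_{ba}(x)f_a$ runs through all of $S(f)^c$. The rows of $p'$ can be chosen independently, so the vectors $\Phi_{p'}(W)f$ fill the subspace ${\cal T}(S(f))$ of ${\cal T}(W)$. This subspace is therefore contained in the image of $\Phi_p(W)$. The exactness of ${\cal S}$ and ${\cal T}$ now gives (1).

We argue by induction on $|\tau|$. By 2.2(1), it suffices to treat a point $W\in\Rep(\tau)$ for which $(p,W)$ is regular. If $\Phi_p(W)$ is injective, then $\theta(\tau)+e(\tau)=0$, and $S=0$ will do. Otherwise take $f\neq0$ in the kernel. Let $\tau_1$ and $\tau_2$ be the types of $S(f)$ and $W/S(f)$. We show that

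(2) $e(\tau)=e(\tau_2)$.

By 2.1(2), we may assume that $W\in{\cal N}(\tau_1,\tau_2)$ and $S(f)=\C^{P_1}$. Let $\tilde W$ vary in ${\cal N}(\tau_1,\tau_2)$, with its coordinate in $\Rep(\tau_1)$ equal to that of $W$. By 2.1(1), this family is irreducible and maps onto $\Rep(\tau_2)$. All its members contain the same subobject $S(f)$. So, for each of them, $f$ lies in the kernel of $\Phi_p(\tilde W)$ and generates $S(f)$.

The regularity of $(p,\tilde W)$ is an open condition on the family, and it holds at $W$. The regularity of $(p,\tilde W/S(f))$ is also an open condition, and it holds somewhere by the choice of $p$. Some $\tilde W$ satisfies both. Applying (1) to $\tilde W$ gives (2).

We have $|\tau_2|<|\tau|$. By induction, $W/S(f)$ has a subobject $S/S(f)$ with $\theta(S/S(f))\geq\theta(\tau_2)+e(\tau_2)$. Adding $\theta(\tau_1)$ and using (2), we get $\theta(S)\geq\theta(\tau)+e(\tau)$. $\square$

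\subsection{End of the proof}

(d) implies (a). For $(x,g)\in\Rep(\tau_I)$, the spaces $E_i$ have bases formed of vectors $gv_k$, and the spaces $V^{c(i)}/F_{i^+}$ have bases formed of classes of vectors $v_k$. Let $\varphi(x,g)$ be the determinant of $\Phi_p$ in these bases. Replacing $(x,g)$ by $(bxb^{-1},bgb')$ multiplies the matrix on the left by the action of $b$ on ${\cal T}$, and on the right by the action of $b'$ on ${\cal S}$. These actions have determinants $\gamma(b)$ and $\gamma'(b')$. So $\varphi\in M(\gamma,\gamma')$, and $\varphi\neq0$ for a suitable $p$.

(a) implies (b). Let $\varphi\in M(\gamma,\gamma')$, and let $(x,g)$ be a point where $\varphi$ does not vanish. Consider a subobject of type $\tau_1=(P_1,P_1')$. By 2.1(2), we may assume that $(x,g)\in{\cal N}(\tau_1,\tau_2)$, where $\tau_2$ is the complement of $\tau_1$. For $z\in\C^\times$, let $h_z$ multiply $v_i$ by $z$ if $i\in P_1$, and fix the other $v_i$. Define $h'_z$ in the same way from $P_1'$. The point $(h_zxh_z^{-1},h_zg{h'_z}^{-1})$ has a limit in $\mathfrak u\times K$ as $z\to0$. The value of $\varphi$ at this point is $z^{-\theta(\tau_1)}\varphi(x,g)$. Hence $\theta(\tau_1)\leq0$.

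(b) implies (d). We have $\theta(\tau_I)=0$, so Lemma 2.3 forces $e(\tau_I)=0$. The two spaces ${\cal S}$ and ${\cal T}$ have the same dimension, and (d) follows.

(b) implies (c). By 2.2(1), the points satisfying (b) form a non-empty open set. By Lemma 2.1, an admissible type occurs in $\tau_I$. So it is the type of a subobject of one of these points.

(c) implies (b). Let $W\in\Rep(\tau_I)$ be general. Among its subobjects with the largest value of $\theta$, choose one, $S$, of largest dimension. Put $Q=W/S$. Every quotient of $S$ has $\theta\geq0$, and every non-zero subobject of $Q$ has $\theta<0$. By 2.2(2), $d_{S,Q}$ is injective. Since $W$ is general, Lemma 2.1 shows that $d$ is surjective for some pair of objects with the same types. The source and the target of $d$ thus have the same dimension, and the type of $S$ is admissible. By (c), $\theta(S)\leq0$. $\square$

\section{A vanishing lemma}

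\subsection{The variety $Z$}

Let $Z$ be the variety of pairs $(x,F)$, where $F$ consists of complete decreasing flags in $V^0$ and $V^1$, and $x$ is an odd endomorphism of $V$ which is filtered for $F$. It is the vector bundle $K\times_{\bf B}\mathfrak u$ over $K/{\bf B}$. Put $L_\gamma=\otimes_i(F_i/F_{i^+})^{\otimes\gamma_i}$.

The sections of $L_\gamma$ are the functions on $\mathfrak u\times K$ such that $\varphi(bxb^{-1},bg)=\gamma(b)\varphi(x,g)$, and $K$ acts on them by right translation. So $M(\gamma,\gamma')$ is the space of highest weight vectors of weight $\gamma'$ in $H^0(Z,L_\gamma)$.

Let $J$ be the set of pairs $(i,k)$ with $i\leq_Ik$ and $c(i)\neq c(k)$. For $a\in\N^J$, put $|a|=\sum a_{ik}$ and $\gamma[a]=\gamma+\sum a_{ik}(\epsilon_i-\epsilon_k)$, where $(\epsilon_i)$ is the standard basis of $\Z^I$. For any weight $\delta$, let $\chi_\delta$ be the virtual character of $K$ given by Weyl's formula. We record the degree in $x$ by a variable $t$. Bott's theorem gives
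$$(1)\qquad\sum_j(-1)^j\,\mathrm{ch}\,H^j(Z,L_\gamma)=\sum_{a\in\N^J}t^{|a|}\chi_{\gamma[a]}.$$

\subsection{The case without twins}

\stm{Lemma}{If there are no twins and $\gamma$ is dominant, then $H^j(Z,L_\gamma)=0$ for $j>0$.}

Vanishing statements of this kind are discussed in \cite{OS}. We use a compactification by lattices, as in \cite{L0}, and the argument of \cite{AS} for Bott--Samelson varieties.

Proof. We may assume that the entries of $\gamma$ are $\geq0$, and that $\ell=n+m$ is at least $2$. Number $I$ from $1$ to $\ell$ in increasing order.

Let $\varpi$ be a variable of odd degree. Let $\bar Z$ be the variety of chains of graded $\C[\varpi]$-submodules
$$V[\varpi]=L_1\supset L_2\supset\dots\supset L_{\ell+1}$$
in which $L_i/L_{i+1}$ is a line of colour $c(i)$. The choice of $L_{i+1}$ is that of a hyperplane in $(L_i/\varpi L_i)^{c(i)}$. So $\bar Z$ is an iterated projective bundle. The line bundles $\det(V[\varpi]/L_i)^c$, where the exponent $c$ denotes the part of colour $c$, are generated by their sections.

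A point $(x,F)$ of $Z$ defines such a chain, by taking inverse images under the map $V[\varpi]\to V$, $\varpi\mapsto x$. This identifies $Z$ with the open set where $V\to V[\varpi]/L_{\ell+1}$ is bijective. It is the complement of the zeros of a section of $\Delta=\det(V[\varpi]/L_{\ell+1})$. The bundle $L_\gamma$ extends to a product of bundles $\det(V[\varpi]/L_i)^c$, with exponents $\geq0$. Moreover $H^j(Z,L_\gamma)$ is the direct limit of the groups $H^j(\bar Z,L_\gamma\otimes\Delta^h)$. It is therefore enough to prove that

(1) a nef line bundle on $\bar Z$ has no higher cohomology.

Consider periodic chains $(M_j)_{j\in\Z}$ of $\C[\varpi^2]$-lattices in the even part of $V[\varpi,\varpi^{-1}]$. This means that $M_{j+1}$ has codimension $1$ in $M_j$, and that $M_{j+\ell}=\varpi^2M_j$. A move at $j$ replaces $M_j$ by any lattice $M'_j$ strictly between $M_{j-1}$ and $M_{j+1}$, and extends this change periodically.

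Start from a fixed chain with $M_0=L_1^0$ and $M_n=\varpi L_1^1$. Suppose that at stage $i$ we have $M_a=L_i^0$ and $M_b=\varpi L_i^1$. If $c(i)=0$, make moves at $b-1,b-2,\dots,a+1$, and define $L_{i+1}^0$ to be the new $M_{a+1}$. If $c(i)=1$, do the same with $(b,a+\ell)$ in place of $(a,b)$, to define $\varpi L^1_{i+1}$. Let $Y$ be the variety of all the resulting sequences of chains. It is a tower of ${\mathbb P}^1$-bundles. The map $Y\to\bar Z$ is birational: when $c(i)=0$, a general hyperplane $H/M_b$ of $M_a/M_b$ is reached in exactly one way, namely with $M'_j=H\cap M_{j-1}$; the other case is the same. Both varieties are smooth and projective, so it suffices to prove (1) for $Y$.

Let $D_k\subset Y$ be the divisor on which the $k$-th move changes nothing. The sum $D=\sum D_k$ has simple normal crossings. Some combination $A=\sum a_kD_k$ with all $a_k>0$ is ample, since each $D_k$ is relatively ample at its own step of the tower.

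For a chain, let $\delta_j$ be the class of $\det(M^*/M_j)$, where $M^*$ is a large fixed lattice. This class is nef, and depends only on $j$ modulo $\ell$. Suppose that the $k$-th move is at $j$ and changes $\delta_j$ into $\delta'_j$. The relative tangent bundle of this step has class $2\delta'_j-\delta_{j-1}-\delta_{j+1}$. The divisor $D_k$ is the zero locus of $M_j/M_{j+1}\to M_{j-1}/M'_j$, so its class is $\delta_j+\delta'_j-\delta_{j-1}-\delta_{j+1}$. The difference is $\delta'_j-\delta_j$. Summing over the moves, we obtain
$$-K_Y=D+R,$$
where $R$ is the sum of the $\ell$ classes $\delta_j$ of the last chain. So $R$ is nef.

Let $L$ be nef and let $\varepsilon>0$ be a small rational number. The divisor $D-\varepsilon A$ has its coefficients in $]0,1[$, and $L-K_Y-(D-\varepsilon A)=L+R+\varepsilon A$ is ample. The Kawamata--Viehweg theorem (\cite{Laz}, 9.1.18) gives $H^j(Y,L)=0$ for $j>0$. $\square$

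\subsection{The case with twins}

\stm{Lemma}{Let $\gamma$ be dominant. Assume that, whenever $i,i^+\in I$ satisfy $\gamma_i=\gamma_{i^+}$ and one of them has a twin, the classes of $i$ and $i^+$ are consecutive. Then $H^j(Z,L_\gamma)=0$ for $j>0$.}

Proof. Let $i\in I_0$ and $k\in I_1$ be twins. Let $\xi$ be the coefficient of $v_k$ in $xv_i$, and $\eta$ the coefficient of $v_i$ in $xv_k$. These functions on $\mathfrak u$ are eigenvectors for ${\bf B}$. The equation $\eta=0$ defines the space $\mathfrak u$ of the preorder refined by $i<k$, and $\xi=0$ defines that of the preorder refined by $k<i$. Filter $\C[\mathfrak u]$ by the ideals
$$(1)\supset(\eta)\supset(\xi\eta)\supset(\xi\eta^2)\supset(\xi^2\eta^2)\supset\dots$$
This filtration is finite in each degree. Its quotients are, in turn, $\C[\mathfrak u]/(\eta)$ and $\eta\,\C[\mathfrak u]/(\xi)$, up to shifts of degree.

Doing this for each pair of twins, we are reduced to the following cases. Choose a set $T$ of pairs of twins. Refine $\leq_I$ to a total order, by putting the colour $1$ first in the pairs of $T$, and the colour $0$ first in the other pairs. Replace $\gamma$ by $\gamma^T=\gamma+\sum_{(i,k)\in T}(\epsilon_k-\epsilon_i)$.

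If $\gamma^T$ is dominant, Lemma 3.2 applies. Otherwise there is an index $i$ with $\gamma_i=\gamma_{i^+}$ and $\gamma^T_i-\gamma^T_{i^+}=-1$. Either $c(i)=0$, and $i$ belongs to a pair of $T$ while $i^+$ does not; or $c(i)=1$, and $i^+$ belongs to a pair of $T$ while $i$ does not. In both cases, $i$ is last in its class and $i^+$ is first in its class. By hypothesis, they are then adjacent in the refined order. So the corresponding space $\mathfrak u$ is stable under the minimal parabolic subgroup attached to $i,i^+$. The corresponding variety $Z$ is a ${\mathbb P}^1$-bundle, on whose fibres $L_{\gamma^T}$ has degree $-1$. All its cohomology vanishes. $\square$

\section{Symmetric functions attached to symbols}

\subsection{Symbols}

The row of a partition $\alpha$, with origin $\xi\in{\mathbb R}$, is the infinite sequence $A_j=\alpha_j+\xi-2j$, $j\geq1$. A symbol is a pair $\Lambda=(A,B)$ of rows, belonging to partitions $\alpha,\beta$ and to origins $\xi,\eta$. Let $p\Lambda$ be the decreasing sequence formed by the entries of both rows. We write $\sigma_r$ for the sum of the first $r$ terms of a sequence. For two symbols with the same origins and the same size $|\alpha|+|\beta|$, we write $\Lambda\preceq\Lambda'$ if $\sigma_r(p\Lambda)\leq\sigma_r(p\Lambda')$ for all $r$. We write $\Lambda\prec\Lambda'$ if moreover $p\Lambda\neq p\Lambda'$.

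Give $A_j$ the index $(j,0)$, and $B_j$ the index $(j,1)$. Declare $(j,0)$ and $(j',1)$ to be twins if $|A_j-B_{j'}|<1$. In all other cases, the index of the larger entry comes first. The gaps in a row are at least $2$, so this is a total preorder as in 1.1. We take for $I$ any finite initial segment which is a union of classes and contains the indices of all non-zero parts. We put $\gamma=(\alpha,\beta)\in\Z^I$. Then

(1) $\gamma$ satisfies the hypothesis of Lemma 3.3.

Indeed, suppose that $y$ and $y-2$ lie in one row. A class strictly between their classes would consist of the entry $y-1$ of the other row. That row would then have no entry at distance less than $1$ from $y$ or from $y-2$.

The head of $\Lambda$ is the entry, or the pair of entries, of its first class. Removing the head leaves a symbol $\Lambda^-$.

\subsection{The functions $H_\Lambda$}

We work with symmetric functions in two alphabets $X_0,X_1$, over ${\mathbb Q}[[t]]$, and we use plethystic notation. Put $s_\Lambda=s_\alpha(X_0)s_\beta(X_1)$ and $\Omega[uX]=\sum_jh_j(X)u^j$. Let $\sT^c(z)=\sum_jz^jh_j^\perp$ be the substitution $X_c\mapsto X_c+z$. Let
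$$\sS^c(u)=\sum_a\sS^c_au^a=\Omega[uX_c]\,\sT^c(-1/u)$$
be Bernstein's operator. It satisfies $\sS^c_as_\alpha(X_c)=s_{(a,\alpha)}(X_c)$, where the right side is the Jacobi--Trudi determinant (\cite{Mac}, I.5, Example 29). We have
$$\sT^c(z)\sS^c(u)=(1-zu)^{-1}\sS^c(u)\sT^c(z).$$
Define operators $\sH^c_a$, $\sN_{a,b}$ and $\sH_{a,b}$ by
$$\sum_a\sH^c_au^a=\sS^c(u)\sT^{1-c}(t/u),\qquad\sum_{a,b}\sN_{a,b}u^av^b=\sS^0(u)\sS^1(v)\sT^1(t/u)\sT^0(t/v),$$
$$\sH_{a,b}=\sum_{k\in\Z}t^{|k|}\sN_{a+k,b-k}.$$
The $\sH^c_a$ are currents of the cyclic quiver, in the sense of \cite{OS}. The commutation rule gives $\sH^0_a\sH^1_b=\sum_{k\geq0}t^k\sN_{a+k,b-k}$ and $\sH^1_b\sH^0_a=\sum_{k\geq0}t^k\sN_{a-k,b+k}$. Hence
$$(1)\qquad\sH_{a,b}=\sH^0_a\sH^1_b+t\,\sH^1_{b+1}\sH^0_{a-1}.$$

Put $H_\Lambda=1$ if $\alpha=\beta=\emptyset$. In general, put
$$H_\Lambda=\sH^0_{\alpha_1}H_{\Lambda^-},\qquad H_\Lambda=\sH^1_{\beta_1}H_{\Lambda^-}\qquad\text{or}\qquad H_\Lambda=\sH_{\alpha_1,\beta_1}H_{\Lambda^-},$$
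according as the head is $A_1$, $B_1$ or $(A_1,B_1)$. This is consistent, because $\sH^c_0$ and $\sH_{0,0}$ fix the function $1$.

Write $H_\Lambda$ as a product of such operators, one for each class of $I$, applied to $1$. Move all the operators $\sT$ to the right. Each pair $(i,k)\in J$ of indices in different classes contributes a factor $(1-tu_k/u_i)^{-1}$. Each pair of twins contributes
$$\sum_kt^{|k|}(u/v)^k=(1-t^2)(1-tu/v)^{-1}(1-tv/u)^{-1}.$$
So, if $\kappa$ is the number of pairs of twins in $I$, we have
$$(2)\qquad H_\Lambda=(1-t^2)^\kappa\sum_{a\in\N^J}t^{|a|}s_{\gamma[a]}.$$
Here $s_{\gamma[a]}$ is a product of two Jacobi--Trudi determinants, of sizes $n$ and $m$.

\subsection{First triangularity lemma}

Let $A'$ be the row of a partition $\alpha'$, with origin $\xi-2$. Let $a\in\Z$ and $y=a+\xi-2$. If $s_{(a,\alpha')}$ is not zero, it equals $\pm s_{\alpha''}$ for a partition $\alpha''$. The row of $\alpha''$ with origin $\xi$ is
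$$A''=(A'_1+1,\dots,A'_k+1,\ y-k,\ A'_{k+1},\dots)$$
for some $k\geq0$. We say that $A''$ is obtained by inserting $y$ into $A'$. For $r\leq k$, the gaps of $A''$ give $A'_r+r\geq y$. Hence

(1) for $r\geq1$, we have $\sigma_r(A'')\geq y+\sigma_{r-1}(A')$. Either equality holds, or $\sigma_r(A'')=\sigma_r(A')+r$.

By Pieri's rule, $h_j^\perp$ lowers the partial sums of a row by at most $j$. Multiplication by $e_j$ raises $j$ distinct entries of a row by $1$.

\stm{Lemma}{$H_\Lambda-s_\Lambda$ is a linear combination of the $s_{\Lambda''}$ with $\Lambda\prec\Lambda''$.}

Proof. We use induction on the number of classes in $I$. Let $s_{\Lambda'}$ be a term of $H_{\Lambda^-}$, with $\Lambda'=(A',B')$. So $\Lambda'=\Lambda^-$ or $\Lambda^-\prec\Lambda'$. Let $\Lambda''=(A'',B'')$ be a term obtained from it by the operator of the head.

Suppose that the head is one entry, say $y=A_1$. For some $j\geq0$, the partial sums of $B'$ have been lowered by at most $j$, and $y+j$ has been inserted into $A'$. By (1), we have $A''_1\geq y+j$ and, for all $r\geq0$,
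$$\sigma_{r+1}(p\Lambda'')\geq y+\sigma_r(p\Lambda')\geq\sigma_{r+1}(p\Lambda).$$
If $p\Lambda''=p\Lambda$, then $j=0$ and $\Lambda'=\Lambda^-$. The term is then $s_\Lambda$, with coefficient $1$.

Suppose that the head is $(y,y')$. For some $k\in\Z$ and $j,j'\geq0$, the partial sums of $B'$ and $A'$ have been lowered by at most $j$ and $j'$ respectively. Then $y+k+j$ and $y'-k+j'$ have been inserted into the two rows. By (1), we have $A''_1\geq y+k+j$, $B''_1\geq y'-k+j'$ and
$$\sigma_{r+2}(p\Lambda'')\geq y+y'+\sigma_r(p\Lambda')\geq\sigma_{r+2}(p\Lambda).$$
Since $|y-y'|<1$, we have $\max(y+k,y'-k)\geq\max(y,y')$, with strict inequality if $k\neq0$. So $\Lambda\preceq\Lambda''$. The equality $p\Lambda''=p\Lambda$ forces $k=j=j'=0$ and $\Lambda'=\Lambda^-$, and we conclude as before. $\square$

\subsection{Second triangularity lemma}

Let $\omega$ be the substitution $(X_0,X_1)\mapsto(X_0-tX_1,X_1-tX_0)$.

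\stm{Lemma}{$\omega H_\Lambda$ is a linear combination of the $s_{\Lambda''}$ with $\Lambda''\preceq\Lambda$.}

Proof. The definitions give $\omega\sH^c_a=\sQ^c_a\omega$, where $\sum_a\sQ^c_au^a=\sS^c(u)\Omega[-tuX_{1-c}]$. That is,
$$\sQ^c_a=\sum_j(-t)^j\sS^c_{a-j}e_j(X_{1-c}).$$
Put
$$\sM_{a,b}=\sum_{j,k}(-t)^{j+k}\sS^0_{a-j}\sS^1_{b-k}e_j(X_1)e_k(X_0).$$
We have $\Omega[-tuX_c]\sS^c(v)=(1-tu/v)\sS^c(v)\Omega[-tuX_c]$. Therefore
$$\sQ^0_a\sQ^1_b=\sM_{a,b}-t\sM_{a-1,b+1},\qquad\sQ^1_{b+1}\sQ^0_{a-1}=\sM_{a-1,b+1}-t\sM_{a,b}.$$
By 4.2(1), we obtain $\omega\sH_{a,b}=(1-t^2)\sM_{a,b}\,\omega$.

We use the following observation.

(1) Suppose that two rows have first entries $\leq y-1$, and that one of these is $\leq y-2$. Then any $r\geq1$ entries of these rows include one which is $\leq y-r$.

Indeed, suppose that $r_0$ of them lie in the row which starts at or below $y-2$, and $r_1$ in the other. If $r_0\geq r_1$, one of them is $\leq y-2r_0$. If $r_1>r_0$, one of them is $\leq y+1-2r_1$.

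By induction, it suffices to consider a symbol $\Lambda'=(A',B')\preceq\Lambda^-$, and a term $\Lambda''=(A'',B'')$ obtained from it by the operator $\sQ$ or $\sM$ of the head. Fix $r_0,r_1\geq0$, not both zero, and put $\Sigma=\sigma_{r_0}(A'')+\sigma_{r_1}(B'')$. It is enough to bound $\Sigma$ by a sum of $r_0+r_1$ terms chosen among the head and the entries of $\Lambda'$. For a row in which an insertion took place, we say that we are in the first case if equality holds in 4.3(1). Otherwise, or if the relevant $r_c$ is zero, we are in the second case.

Suppose that the head is $y=A_1$. Then $j$ entries of $B'$ have been raised, and $y-j$ has been inserted into $A'$. In the first case, $\Sigma\leq y+\sigma_{r_0-1}(A')+\sigma_{r_1}(B')$, as required. In the second case,
$$\Sigma\leq\sigma_{r_0}(A')+\sigma_{r_1}(B')+r_0+r_1.$$
We have $\sigma_1(p\Lambda^-)\leq y-1$ and $\sigma_2(p\Lambda^-)\leq2y-3$, and so the same bounds hold for $\Lambda'$. As $A'_1\in y+\Z$, the hypothesis of (1) holds. So one of the $r_0+r_1$ entries in the sum is $\leq y-r_0-r_1$. Replacing it by $y$ gives the required bound.

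Suppose that the head is $(y,y')$. The entries of $\Lambda'$ are $\leq\max(y,y')-2$. Since $A'_1\in y+\Z$ and $B'_1\in y'+\Z$, we get $A'_1\leq y-2$ and $B'_1\leq y'-2$. Here $k$ entries of $A'$ and $j$ entries of $B'$ have been raised, after which $y-j$ and $y'-k$ have been inserted.

-- If both rows are in the first case, then $\Sigma\leq y+y'+\sigma_{r_0-1}(A')+\sigma_{r_1-1}(B')$.

-- If both are in the second case, then $\sigma_{r_0}(A'')\leq\sigma_{r_0}(A')+2r_0$. For $r_0\geq1$, this is at most $y+\sigma_{r_0-1}(A')$. The same holds for $B''$.

-- If $A''$ is in the second case and $B''$ in the first, then
$$\Sigma\leq y'+\sigma_{r_0}(A')+\sigma_{r_1-1}(B')+(r_0+r_1-1).$$
If $r_0+r_1-1>0$, we use (1) to replace one entry by $y$, as before. The remaining case is symmetric. $\square$

\section{The constituents of Lusztig's representation}

\subsection{The generalized Springer correspondence}

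We recall what we need from \cite{L1}, \S\S12--13, and \cite{L3}, \S14; see also \cite{W1}, 5.1, and \cite{La}. Let $\iota=(C,{\cal E})$ correspond to $(\alpha,\beta)$. Let $\lambda$ be the Jordan type of $C$, completed by infinitely many zeros. The symbol $\Lambda(\iota)$ is the symbol of $(\alpha,\beta)$, with origins depending on the block as follows.

For $Sp(2N)$, the blocks are indexed by integers $k\geq0$, with $2r=2N-k(k+1)$. The origins are $(k+1,-k)$. The sequence $p\Lambda(\iota)$ is obtained from $(\lambda_i/2-i)_i$ as follows: group the odd parts into pairs of equal consecutive parts, and replace the two terms of each pair by their mean.

For $SO(N)$, the blocks are indexed by integers $k\geq0$, with $2r=N-k^2$. The origins are $(k+1,1-k)$. The sequence $p\Lambda(\iota)$ is obtained in the same way from $((\lambda_i+1)/2-i)_i$, by pairing the even parts. The block $k=0$ is the one of type $D$.

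For $Spin(N)$, it remains to consider a central character which does not factor through $SO(N)$. The pairs $\iota$ with this central character are in bijection with the orthogonal partitions $\lambda$ whose odd parts are distinct. Give a part the value $1$, $-1$ or $0$, according as it is $\equiv1\bmod4$, $\equiv3\bmod4$ or even. Let $d$ be the sum of the values of all parts, and $t_i$ the sum of the values of the $\lambda_j$ with $j>i$. The block is determined by $d$.

-- A part $\lambda_i\equiv1\bmod4$ gives the part $(\lambda_i-1)/4-t_i$ of $\alpha$.

-- A part $\lambda_i\equiv3\bmod4$ gives the part $(\lambda_i-3)/4+t_i$ of $\beta$.

-- A pair of even parts $\lambda_i=\lambda_{i+1}$ gives the part $\lceil\lambda_i/4\rceil-t_i$ of $\alpha$ and the part $\lfloor\lambda_i/4\rfloor+t_i$ of $\beta$.

\noindent For $d\leq0$, the usual label of $\rho(\iota)$ is $(\beta,\alpha)$. This exchange amounts to tensoring the whole block by a character of order two, and it plays no role below. We take the origins $(d+1/4,\ 3/4-d)$. Suppose that $u$ parts of $\alpha$ and $v$ parts of $\beta$ come from parts before $\lambda_i$. Then $i=u+v+1$, and $t_i$ equals $d-u+v$ minus the value of $\lambda_i$. So an odd part gives the entry $\lambda_i/4-i$ of the symbol. A pair of even parts gives the entries $\lambda_i/4-i-1/4$ and $\lambda_i/4-i-3/4$.

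In the three cases, $\sigma_h(p\Lambda(\iota))+h(h+1)/2$ is respectively equal to
$$\Big\lfloor\frac{\sigma_h(\lambda)}2\Big\rfloor,\qquad\Big\lfloor\frac{\sigma_h(\lambda)+h}2\Big\rfloor,\qquad\frac12\Big\lfloor\frac{\sigma_h(\lambda)+h}2\Big\rfloor-\frac h4.$$
Also $p\Lambda(\iota)$ determines $\lambda$, because the paired parts give exactly the entries at distance less than $1$ from each other. Hence, inside a block,

(1) $p\Lambda(\iota)$ depends only on $\lambda$, and $\lambda<\lambda'$ implies $\Lambda(\iota)\prec\Lambda(\iota')$.

\subsection{The graded multiplicities}

We assume that the block is of type $B$. Put
$$\mult_t(\iota;\iota')=\sum_j\,[{\cal H}^{2j}IC(\bar C',{\cal E}')|_C:{\cal E}]\ t^{(\dim C'-\dim C)/2-j}.$$
This is a polynomial with coefficients $\geq0$, whose value at $1$ is $\mult(\iota;\iota')$. For class functions on the Weyl group ${\cal W}$ of the block, put
$$\langle f,f'\rangle_t=|{\cal W}|^{-1}\sum_wf(w)f'(w)\det(1-tw),$$
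the determinant being taken in the reflection representation. Put $\Theta_\iota=\sum_{\iota'}\mult_t(\iota;\iota')\rho(\iota')$. We use Lusztig's orthogonality relations (\cite{L2}, 24.4 and 24.8):

(1) $\langle\Theta_\iota,\Theta_{\iota'}\rangle_t=0$ if $C\neq C'$.

\noindent They are obtained by inverting the matrix identity of \cite{L2}, 24.4, at $q=t^{-1}$. That identity is proved in good positive characteristic, where the polynomials are the same as over $\C$.

Identify $\rho(\iota)$ with $s_{\Lambda(\iota)}$ by the characteristic map. A positive or negative cycle of length $j$ corresponds to $p_j(X_0)\pm p_j(X_1)$, and $\omega$ multiplies this function by $1\mp t^j$. So $\langle f,f'\rangle_t=\langle\omega f,f'\rangle$, where the $s_\Lambda$ are orthonormal for $\langle\,,\rangle$.

\stm{Proposition}{We have $\Theta_\iota=H_{\Lambda(\iota)}$.}

Under a parity hypothesis on $\lambda$, see \cite{Sh}, p.~685, \cite{W1}, 5.2, and \cite{La}. The principle of the proof is Shoji's.

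Proof. Put $\Lambda=\Lambda(\iota)$. Let $U$ be the span of the $s_{\Lambda'}$ with $\Lambda\prec\Lambda'$. By Lemma 4.3, $H_\Lambda-s_\Lambda$ lies in $U$. By Lemma 4.4, $H_\Lambda$ is orthogonal to $U$ for $\langle\,,\rangle_t$.

By 5.1(1) and the support of intersection complexes, $\Theta_\iota-s_\Lambda$ lies in $U$. For the same reason, $U$ is spanned by the $\Theta_{\iota'}$ with $\Lambda\prec\Lambda(\iota')$. For these we have $C'\neq C$, so (1) shows that $\Theta_\iota$ is orthogonal to $U$.

Thus $\Theta_\iota-H_\Lambda$ lies in $U$ and is orthogonal to $U$. The form is non-degenerate on $U$, since its matrix is the identity modulo $t$. $\square$

\subsection{The theorem on constituents}

Let $\iota$ be in a block of type $B$. Define $I$, $\leq_I$ and $\gamma$ from $\Lambda(\iota)$, as in 4.1.

\stm{Theorem}{Let $\iota'$ be in the block of $\iota$, with pair of partitions $\gamma'=(\alpha',\beta')$. If $\alpha'$ has more than $n$ non-zero parts, or $\beta'$ more than $m$, then $\mult(\iota;\iota')=0$. Otherwise the following conditions are equivalent:

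(i) $\mult(\iota;\iota')\neq0$;

(ii) $\gamma'(P')\leq\gamma(P)$ for every admissible type $(P,P')$;

(iii) the determinant of $\Phi_p(W)$ is not identically zero on ${\cal P}\times\Rep(\tau_I)$.}

Proof. By Proposition 5.2, $\mult_t(\iota;\iota')$ is the coefficient of $s_{\gamma'}$ in 4.2(2). A Jacobi--Trudi determinant of size $n$ is zero or, up to sign, the Schur function of a partition with at most $n$ parts. This gives the first assertion.

In the other case, the coefficient of $s_{\gamma'}$ in $s_{\gamma[a]}$ equals the coefficient of $\chi_{\gamma'}$ in $\chi_{\gamma[a]}$. Apply 3.1(1), 4.1(1) and Lemma 3.3. Writing $M(\gamma,\gamma')_j$ for the part of degree $j$, we obtain
$$\mult_t(\iota;\iota')=(1-t^2)^\kappa\sum_jt^j\dim M(\gamma,\gamma')_j.$$
So (i) is equivalent to $M(\gamma,\gamma')\neq0$. We conclude by Proposition 1.5. $\square$

This proves the first theorem of the introduction. The polytope is defined by the inequalities (ii), the equation $\gamma'(I)=\gamma(I)$, and the conditions that $\alpha'$ and $\beta'$ be weakly decreasing and non-negative.

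\subsection{The block of type $D$}

Let $G=SO(2r)$ and $k=0$. Now $\iota$ determines an unordered pair $\{\alpha,\beta\}$, and we choose an ordering of it. We have $\alpha=\beta$ exactly when $\lambda$ is very even; there are then two classes with this Jordan type.

If $C$ and $C'$ are both very even, the local systems are constant. Then $\mult(\iota;\iota')\neq0$ if and only if $C\subset\bar C'$. The other cases are as follows.

\stm{Proposition}{Suppose that $C$ and $C'$ are not both very even. Then $\mult(\iota;\iota')\neq0$ if and only if $(\alpha',\beta')$ or $(\beta',\alpha')$ lies in the polytope attached to the symbol of $(\alpha,\beta)$.}

Proof. Let $\tilde\Theta_\iota$ be the character of $W_r$ induced from $\Theta_\iota$. It is invariant under the exchange of $X_0$ and $X_1$. Conjugation by $O(2r)$ permutes the $\Theta_\iota$ and preserves Jordan types. So 5.2(1) and Mackey's formula show that $\tilde\Theta_\iota$ and $\tilde\Theta_{\iota'}$ are orthogonal when $\lambda\neq\lambda'$.

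Define $U$ as in 5.2. The invariant part of $U$ is spanned by characters $\tilde\Theta_{\iota'}$ with $\lambda'\neq\lambda$. Since the form is invariant under the exchange, $\tilde\Theta_\iota$ is orthogonal to all of $U$. The proof of Proposition 5.2 then gives
$$\tilde\Theta_\iota=H_{(A,B)}+H_{(B,A)}\quad\text{if }\alpha\neq\beta,\qquad\tilde\Theta_\iota=H_{(A,A)}\quad\text{if }\alpha=\beta.$$
The exchange of the alphabets sends $H_{(A,B)}$ to $H_{(B,A)}$. As in 5.3, the coefficients of $H_{(A,B)}$ are $(1-t^2)^\kappa$ times the Hilbert series of the spaces $M(\gamma,\gamma')$. So there is no cancellation in the sum.

If $\alpha'\neq\beta'$, the coefficient of $s_{\alpha'}(X_0)s_{\beta'}(X_1)$ in $\tilde\Theta_\iota$ is $\mult_t(\iota;\iota')$. If $\alpha'=\beta'$, it is the sum of the multiplicities for the two very even classes. These two multiplicities are equal, because $C$ is not very even and so $\iota$ is fixed by $O(2r)$. We conclude by Proposition 1.5. $\square$

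\subsection{The discrete series of $U(n,m)$}

We prove the second theorem of the introduction. Choose the Harish-Chandra parameter of $\pi$ to be dominant for $U(n)\times U(m)$. Its coordinates are distinct, so they define a total order $\leq_I$, without twins. The positive non-compact roots are the $\epsilon_i-\epsilon_k$, for $(i,k)\in J$.

Blattner's formula \cite{HS} states that the multiplicity of $\gamma'$ in $\pi$ is the coefficient of $\chi_{\gamma'}$ in $\sum_{a\in\N^J}\chi_{\gamma[a]}$. By 3.1(1) and Lemma 3.2, this coefficient is $\dim M(\gamma,\gamma')$. It remains to apply Proposition 1.5 and the remark which follows it. $\square$

\section{Explicit calculation}

\subsection{A numerical recursion}

Let $\gamma,\gamma'$ be as in Proposition 1.5. The slope of a non-empty type $\tau$ is $\theta(\tau)/|\tau|$. We define good types by induction on $|\tau|$. A non-empty type $\tau$ is good, unless it is a disjoint union of good types $\tau_1,\dots,\tau_s$, with $s\geq2$, such that

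-- the slopes of $\tau_1,\dots,\tau_s$ are strictly decreasing;

-- $\langle\tau_a,\tau_b\rangle=0$ for all $a<b$.

\noindent This definition uses only sums of parts and the three cardinalities of 1.3.

\stm{Proposition}{Suppose $I\neq\emptyset$. The conditions of Proposition 1.5 hold if and only if $\tau_I$ is good.}

Proof. Call an object semistable if none of its non-zero subobjects has larger slope. By 2.2(1), this is an open condition on $\Rep(\tau)$. By 2.2(2), the map $d_{S,Q}$ is injective when $S$ and $Q$ are semistable and $S$ has the larger slope. We show by induction on $|\tau|$ that $\tau$ is good if and only if there is a semistable object of type $\tau$. For $\tau_I$, the latter is condition (b).

Suppose that $\tau$ is not good, and take $\tau_1,\dots,\tau_s$ as in the definition. Choose semistable objects $S_a$ of types $\tau_a$. For $b>1$, the map $d_{S_1,S_b}$ is injective, hence bijective. So $d_{S_1,Q}$ is bijective for $Q=S_2\oplus\dots\oplus S_s$. By Lemma 2.1, $\tau_1$ occurs in $\tau$. Its slope is larger than that of $\tau$, so no object of type $\tau$ is semistable.

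Conversely, suppose that no object of type $\tau$ is semistable. Take a general $W\in\Rep(\tau)$. Choose a subobject of largest slope, and of largest dimension for this slope. Do the same in the quotient, and continue. We get a filtration of $W$ with $s\geq2$ semistable quotients, whose slopes are strictly decreasing. Their types $\tau_a$ are good, by induction. The injectivity of $d$ gives $\langle\tau_a,\tau_b\rangle\leq0$ for $a<b$.

Since $W$ is general, each union $\tau_1\cup\dots\cup\tau_h$ occurs in $\tau$. By Lemma 2.1, we have $\sum_{a\leq h<b}\langle\tau_a,\tau_b\rangle\geq0$ for every $h$. So all the numbers $\langle\tau_a,\tau_b\rangle$, $a<b$, are zero, and $\tau$ is not good. $\square$

\subsection{Two examples}

Take $G=Sp(6)$, $\lambda=(2,2,2)$ and ${\cal E}$ constant. Then $\alpha=(1,1)$, $\beta=(1)$, and the rows are $(0,-2,-5,\dots)$ and $(-1,-4,\dots)$. The order is $(1,0)<(1,1)<(2,0)$. For a general object, $x$ is a regular nilpotent endomorphism, so there are just two proper non-zero subobjects. The inequalities are
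$$\alpha'_2\leq\alpha_2=1,\qquad\alpha'_2+\beta'_1\leq\alpha_2+\beta_1=2.$$
The constituents are therefore
$$((1,1),(1)),\quad((2,1),\emptyset),\quad((1),(2)),\quad((2),(1)),\quad((3),\emptyset).$$
Their dimensions add up to $12$, the Euler characteristic of the Springer fibre. The pair $(\emptyset,(3))$ does not occur, although its class $(4,2)$ lies between $\lambda$ and the class $(6)$ of the maximal constituent.

Next let $\mu^1,\mu^2,\nu$ be partitions with at most $n$ parts, such that $|\nu|=|\mu^1|+|\mu^2|$. Take integers $a\gg b\gg0$. In the block $k=0$ of a symplectic group, put
$$\alpha=\mu^1+(a^n),\qquad\beta=\mu^2+(b^n),\qquad\alpha'=\nu+(a^n),\qquad\beta'=(b^n).$$
We can take $m=n$. There are no twins in $I$, and all of $I_0$ precedes $I_1$. So $\mathfrak u$ is the space of all linear maps $V^0\to V^1$. By Cauchy's formula, $\mult(\iota;\iota')$ is the Littlewood--Richardson coefficient $c^\nu_{\mu^1\mu^2}$. In this case the remark of 1.5 is the saturation theorem of \cite{KT}.

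\begin{thebibliography}{BVW}

\bibitem[AS]{AS} D. Anderson, A. Stapledon, {\it Schubert varieties are log Fano over the integers}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[BV]{BV} V. Baldoni, M. Vergne, {\it Discrete series representations and $K$ multiplicities for $U(p,q)$. User's guide}, arXiv:1008.5360.

\bibitem[BVW]{BVW} V. Baldoni, M. Vergne, M. Walter, {\it Horn conditions for Schubert positions of general quiver subrepresentations}, preprint (2019).

\bibitem[Be]{Be} P. Belkale, {\it Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. 15 (2006).

\bibitem[DW]{DW} H. Derksen, J. Weyman, {\it Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000).

\bibitem[HS]{HS} H. Hecht, W. Schmid, {\it A proof of Blattner's conjecture}, Invent. Math. 31 (1975).

\bibitem[Ki]{Ki} D. Kim, {\it On total Springer representations for classical types}, arXiv:1706.09329.

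\bibitem[KT]{KT} A. Knutson, T. Tao, {\it The honeycomb model of $GL_n(\C)$ tensor products I}, J. Amer. Math. Soc. 12 (1999).

\bibitem[La]{La} R. La, {\it Maximality properties of generalised Springer representations of $SO(N,\C)$}, arXiv:2208.10633.

\bibitem[Laz]{Laz} R. Lazarsfeld, {\it Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[L0]{L0} G. Lusztig, {\it Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981).

\bibitem[L1]{L1} G. Lusztig, {\it Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).

\bibitem[L2]{L2} G. Lusztig, {\it Character sheaves V}, Adv. Math. 61 (1986).

\bibitem[L3]{L3} G. Lusztig, {\it Character sheaves on disconnected groups II}, Represent. Theory 8 (2004).

\bibitem[Mac]{Mac} I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, second edition, Oxford, 1995.

\bibitem[OS]{OS} D. Orr, M. Shimozono, {\it Quiver Hall--Littlewood functions and Kostka--Shoji polynomials}, arXiv:1704.05178.

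\bibitem[Pa]{Pa} P.-\'E. Paradan, {\it Spin$^c$ quantization and the $K$-multiplicities of the discrete series}, arXiv:math/0103222.

\bibitem[Rei]{Rei} M. Reineke, {\it The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

\bibitem[Res]{Res} N. Ressayre, {\it Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. 180 (2010).

\bibitem[Sc]{Sc} A. Schofield, {\it General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem[Sh]{Sh} T. Shoji, {\it Green functions associated to complex reflection groups}, J. Algebra 245 (2001).

\bibitem[W1]{W1} J.-L. Waldspurger, {\it Propri\'et\'es de maximalit\'e concernant une repr\'esentation d\'efinie par Lusztig}, arXiv:1708.09178.

\bibitem[W2]{W2} J.-L. Waldspurger, {\it Fronts d'onde des repr\'esentations temp\'er\'ees de r\'eduction unipotente pour $SO(2n+1)$}, Tunisian J. Math. 2 (2020).

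\end{thebibliography}

\end{document}
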